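\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Rapid mixing is generically stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

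\begin{document}
\maketitle

\begin{abstract}
Weak local perturbations can slow down a rapidly mixing Lindbladian, and the known conditions that prevent this require strong dissipation or special structure. Monta\~n\`a-L\'opez, Roos, Stengele, Capel and Trivedi asked whether stability is nevertheless generic. We show that it is, for quasi-local Lindbladians that mix rapidly in diamond norm uniformly over lattice balls. It suffices that the generator contain noise which occasionally erases a whole ball. This noise may be arbitrarily weak, and its rate may decay faster than every power of the radius. Every sufficiently weak local perturbation then leaves a unique steady state, which is reached in time $O(\log N)$. The result holds in every dimension and assumes no translation invariance, detailed balance, frustration freeness or commutativity. It follows from a finite-size criterion, which also upgrades polylogarithmic mixing to a constant decay rate. For generators without such noise, we show that sparse erasures applied periodically provide the same stability.
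\end{abstract}

\section{Introduction}\label{sec:intro}

Local Lindbladians describe noisy many-body systems as well as protocols that prepare states by engineered dissipation \cite{VWC}. Such a generator on $N$ sites is rapidly mixing if it reaches its steady state in time polylogarithmic in $N$. Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia showed that rapid mixing, imposed uniformly over regions, protects local expectation values against weak local perturbations \cite{CLMP}. Their theorem does not bound the mixing time of the perturbed generator. A direct perturbative estimate does not help, because a perturbation of constant local strength has norm of order $N$.

Monta\~n\`a-L\'opez, Roos, Stengele, Capel and Trivedi showed that the mixing time can indeed be unstable \cite{MRSCT}. The sum of two rapidly mixing generators may mix slowly, and an arbitrarily weak potential can destroy the rapid mixing of a boundary-driven chain. They conjectured that instability under weak perturbations occurs even when all restrictions to balls mix rapidly. Lin then proved that stability is undecidable for rapidly mixing families on a chain \cite{Lin}.

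The positive results start from more than a bound on the mixing time. The criteria of \cite{MRSCT} cover commuting generators, quasifree fermions, perturbations compatible with a functional inequality, and strong bulk dissipation. The last of these requires terms that erase local regions faster than the other terms can repopulate them. Dobrushin-type conditions \cite{MS,RFA,BLMT} and the quantum Dobrushin--Shlosman condition of Rouz\'e and Stilck Fran\c{c}a \cite{RF} are robust because they assume that local discrepancies contract. Crawford and De Roeck derived stability from exponential relaxation itself, for classical dynamics that are monotone \cite{CDR}. Since the counterexamples in \cite{MRSCT} are finely tuned, that paper closes by asking whether stability is generic. We study the following form of this question:

\begin{center}
\emph{Is an arbitrarily small amount of noise in the generator enough to make rapid mixing stable?}
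\end{center}

We show that it is. We consider generators whose terms decay as a sufficiently high power of their diameter, and call a generator noisy if it erases arbitrarily large balls at rates that are not extremely small. Noisy generators form a dense convex set. We prove that every noisy generator that is uniformly rapidly mixing is stable under all weak local perturbations. Compared with the bulk-dissipation criterion of \cite{MRSCT}, the erasing terms act on larger regions, but they may be arbitrarily weak relative to the rest of the generator. We are not aware of an earlier result that derives stability from the mixing time in arbitrary dimension without monotonicity, reversibility or solvability.

The result has two limitations. Mixing is measured in diamond norm, whereas \cite{MRSCT} defines it in trace norm. In addition, generators of strictly finite range are not noisy in our sense, so we do not settle the conjecture of \cite{MRSCT}. For such generators we obtain a finite-size criterion that involves a single erasure radius, and a stability theorem for periodically applied erasures.

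Our proof ends with contraction of the quantum Wasserstein distance of De Palma, Marvian, Trevisan and Lloyd \cite{DMTL}, tracked site by site as in \cite{BLMT}. It uses the entropy continuity argument of De Palma and Trevisan \cite{DT}. Comparisons of volume and surface entropies are familiar from noisy cellular automata \cite{MST}. The induction is inspired by the proof of Benjamini and Tassion that sprinkling connects an everywhere percolating graph \cite{BT}.

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:results} states the results, which are collected in Table~\ref{tab:summary}, and Section~\ref{sec:outlook} lists open questions. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $\Lambda$ be a set of $N$ sites in $\mathbb Z^D$ or in a $D$-dimensional discrete torus, with the maximum distance $|x-y|$. Each site carries $\mathbb C^d$, with $d\geq2$. We write $b_x(r)=\{y\in\Lambda:|x-y|\leq r\}$. The trace norm is $\|\cdot\|_1$ and the diamond norm is $\|\cdot\|_\diamond$. For a state $\sigma$, we write $\sigma\Tr$ for the channel $X\mapsto\Tr(X)\sigma$. The channel $\EE_B$ \emph{erases} $B\subseteq\Lambda$, that is, it replaces the state of $B$ by the maximally mixed state.

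Every Lindbladian comes with a finite or countable decomposition $\LL=\sum_i\LL_i$, where $\LL_i$ is a Lindbladian supported on a set $X_i\subseteq\Lambda$. We fix an exponent $a>3D$ throughout and define
\begin{align}
\|\LL\|_a&:=\max_{x\in\Lambda}\sum_{i:\,x\in X_i}(1+\diam X_i)^a\|\LL_i\|_\diamond,
&
\|\GG-\LL\|_0&:=\max_{x\in\Lambda}\sum_{i:\,x\in X_i}\|\GG_i-\LL_i\|_\diamond .
\end{align}
In the second expression, the two decompositions are padded with zero terms so that they have the same supports. A family $(\LL_N)_N$ is \emph{quasi-local} if $\sup_N\|\LL_N\|_a<\infty$. This includes all families of bounded range and bounded local strength.

We use a diamond-norm version of local rapid mixing, a notion that also appears in \cite{CLMP,RSCA}. For each generator we fix a stationary state $\sigma$ and denote its marginals by $\sigma_B$.

\begin{definition}[Local rapid mixing]\label{def:local}
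For $R\geq1$, the \emph{local mixing time} $\tau_\LL(R)$ is the least $t\geq1$ such that
\begin{align}\label{eq:local}
\|\Tr_{\Lambda\setminus B}\circ\, e^{t\LL}-\sigma_B\Tr\|_\diamond\leq 1/R
\end{align}
for every ball $B$ of radius at most $R$. A family is \emph{locally rapidly mixing} if $\sup_N\tau_{\LL_N}(R)\leq c[\log(eR)]^q$ for some constants $c,q$ and all $R\geq1$.
\end{definition}

The left-hand side of \eqref{eq:local} is nonincreasing in $t$, and $\tau_\LL$ is nondecreasing in $R$. The definition follows from the uniform rapid mixing of \cite{CLMP,MRSCT}, with unique stationary states and read in diamond norm. Let $\LL_A$ denote the sum of the terms supported in $A$.

\begin{lemma}[Uniform rapid mixing implies local rapid mixing]\label{lem:uniform}
Let $(\LL_N)_N$ be quasi-local. Suppose that there are constants $c,q,R_0$ such that, for every $N$ and every ball $A$ of radius at least $R_0$, the restriction $\LL_A$ of $\LL_N$ has a stationary state $\pi_A$ with
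\begin{align*}
\|e^{t\LL_A}-\pi_A\Tr\|_\diamond\leq\tfrac12\qquad\text{at }t=c[\log(e|A|)]^q .
\end{align*}
Then the family is locally rapidly mixing.
\end{lemma}

The proof is in Appendix~\ref{app:tools}.

For classical interacting particle systems, the usual total-variation bound is enough. Represent each transition $u\to v$ on a set $X$ by a jump operator proportional to $|v\rangle\langle u|_X$, and add $\sum_x(\Delta_x-\id)$, where $\Delta_x$ dephases site $x$. The resulting generator commutes with every $\Delta_x$. Hence $\Tr_{\Lambda\setminus B}\circ\,e^{t\LL}$ is within $2|B|e^{-t}$ of the same channel preceded by complete dephasing. For a channel with dephased input, the diamond distance in \eqref{eq:local} is a maximum over classical configurations.

\section{Stability results}\label{sec:results}

\subsection{Information hidden from local observers}

A weak perturbation is negligible in a region of fixed size over a fixed time. One would therefore like to deduce stability from the behavior of $\LL$ at one large scale. The difficulty is that a generator can remove information from every ball of that size without destroying it.

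\begin{example}[A hidden parity]\label{ex:parity}
On a chain of $N$ qubits, take no Hamiltonian and the jump operators $Z_j$ and $X_jX_{j+1}$. Each dissipator applies the twirl by its Pauli operator at rate $2$, and all twirls commute. Let $B\neq\Lambda$ be an interval. The twirls on its sites, on its internal bonds and on one outgoing bond together depolarize its marginal. The left-hand side of \eqref{eq:local} is thus at most $4|B|e^{-2t}$, and $\tau_\LL(R)=O(\log(eR))$ whenever $2R+1<N$. Nevertheless, $\prod_jZ_j$ is conserved. Two basis states that differ at one site remain perfectly distinguishable at all times.
\end{example}

A locally invisible parity also occurs in the spin models of \cite{NZH}. In Example~\ref{ex:parity} the hidden bit is fragile, since an erasure anywhere on the chain destroys it. For a general generator, hidden information might instead be protected by an error-correcting code. The main step of our proof shows that local rapid mixing excludes such protection against erasures of sufficiently large balls.

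\subsection{Weak bulk dissipation}

\begin{definition}[Resets and noisy families]\label{def:noisy}
For an integer $s\geq1$, an \emph{$s$-reset} at $y$ is a channel $\RR_y$ supported on $b_y(2s)$ that satisfies $\RR_y=\RR_y\circ\EE_{b_y(s)}$. A Lindbladian \emph{contains $s$-resets at rate} $\theta\in(0,1]$ if its decomposition includes a term $\theta(\RR_y-\id)$, with support $b_y(2s)$, for every $y\in\Lambda$. A family is \emph{noisy} if there are radii $s_j\to\infty$ and rates $\theta_j$ with
\begin{align}\label{eq:rates}
\log(1/\theta_j)\leq s_j^{o(1)}
\end{align}
such that every member contains $s_j$-resets at rate $\theta_j$ for every $j$.
\end{definition}

Examples of resets are erasure, decay of a ball to a fixed state, and resampling of a ball conditioned on its surroundings. A reset need not preserve the stationary state. Condition \eqref{eq:rates} allows every power law, as well as rates such as $e^{-(\log s)^2}$. It is unaffected when all rates are multiplied by the same positive constant.

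\begin{theorem}[Stability under weak bulk dissipation]\label{thm:main}
Let $(\LL_N)_N$ be quasi-local, noisy and locally rapidly mixing. For every $J$ there are $\eps_*,\gamma>0$, independent of $N$, with the following property. Every Lindbladian $\GG$ with $\|\GG\|_a\leq J$ and $\|\GG-\LL_N\|_0\leq\eps_*$ has a unique stationary state $\sigma_\GG$, and
\begin{align}\label{eq:main}
\|\Tr_{\Lambda\setminus B}\circ\,(e^{t\GG}-\sigma_\GG\Tr)\|_\diamond\leq 8e\,|B|\,e^{-\gamma t}
\qquad\text{for all }B\subseteq\Lambda,\ t\geq0 .
\end{align}
In particular, for every quasi-local family $(\KK_N)_N$ and all sufficiently small $\eps\geq0$, the family $(\LL_N+\eps\KK_N)_N$ is rapidly mixing with constant decay rate.
\end{theorem}

The proof is in Appendix~\ref{app:consequences}. Taking $B=\Lambda$ gives a mixing time $O(\log N)$, and taking $B$ to be a ball shows that the perturbed family is again locally rapidly mixing. The case $\GG=\LL_N$ shows that polylogarithmic mixing of a noisy family implies a constant decay rate. The difference $\GG-\LL_N$ need not be a Lindbladian. For instance, $\GG$ may be obtained by deleting all terms beyond a large fixed range.

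The theorem gives generic stability in the following sense.

\begin{corollary}[Generic stability]\label{cor:generic}
Noisy families form a convex subset of the quasi-local families, and this subset is dense for $\sup_N\|\cdot\|_a$. Moreover, let $\LL^{(1)},\ldots,\LL^{(m)}$ be quasi-local families, at least one of which is noisy. Then the set of $\lambda\in(0,\infty)^m$ for which $\sum_j\lambda_j\LL^{(j)}$ is locally rapidly mixing is open, and the conclusion of Theorem~\ref{thm:main} holds at each of its points.
\end{corollary}

The proof is in Appendix~\ref{app:consequences}. In such a model, a locally rapidly mixing generator can be unstable only if the coupling to the noise is exactly zero.

\subsection{A finite-size criterion}

Theorem~\ref{thm:main} follows from a statement that involves one reset radius and the local mixing time at one scale. We allow the mixing and the resets to come from two different generators $\LL$ and $\LL'$, applied alternately. The time-independent case is $\LL'=\LL$ and $\GG'=\GG$.

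\begin{theorem}[Finite-size criterion]\label{thm:criterion}
There are constants $P=P(D,a)$ and $s_0=s_0(D,a,d,J)$ such that the following holds. Let $\LL,\LL',\GG,\GG'$ be Lindbladians on $\Lambda$ with $\|\cdot\|_a\leq J$, and suppose that $\LL'$ contains $s$-resets at rate $\theta$, where $s\geq s_0$. Suppose that some time $T$ satisfies
\begin{align}\label{eq:criterion}
T\geq\tau_\LL\bigl((s/\theta)^P\bigr)\qquad\text{and}\qquad [T\log(s/\theta)]^P\leq s ,
\end{align}
and that $\|\GG-\LL\|_0$ and $\|\GG'-\LL'\|_0$ are at most $(\theta/s)^P$. Set $h=s^{-D-3}$. Then the channel $\Gamma=e^{T\GG}e^{h\GG'}$ has a unique fixed state $\sigma_\Gamma$, and
\begin{align}\label{eq:criterion-conclusion}
\|\Tr_{\Lambda\setminus B}\circ\,(\Gamma^n-\sigma_\Gamma\Tr)\|_\diamond\leq 8|B|\exp\left(-\frac{n}{[\log(s/\theta)]^{P}}\right)
\qquad\text{for all }B\subseteq\Lambda,\ n\geq0 .
\end{align}
On every ball of radius $s$, the marginals of $\sigma_\Gamma$ and of the stationary state $\sigma$ of $\LL$ differ by at most $1/s$ in trace norm.
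\end{theorem}

The proof is in Appendix~\ref{app:criterion}. The criterion applies to generators of finite range, and its hypotheses involve no ball of radius larger than $(s/\theta)^P$. Example~\ref{ex:parity} shows that it fails without the resets.

The mechanism is as follows. Call a site good if a change of the initial state at that site soon becomes undetectable, even to an observer who holds the entire lattice and controls the dynamics far away. After the mixing time, the change is still confined to a ball of radius $s$, and a reset of that ball would remove it. At a bad site, the observer must therefore be able to tell whether such a reset took place. Resets occur independently, so the observer's information about the resets in a region of radius $R$ is at least proportional to the number of bad sites there.

Local mixing bounds the same information from above. It moves the effect of all these resets onto any chosen thin shell around the region. This is a surface bound, and it shows that most sites are good. The part of the shell that consists of good sites then forgets as well, so a shell with few bad sites gives a better bound. Each repetition reduces the number of bad sites by a power of $R$, and after boundedly many repetitions none is left. Goodness concerns only a bounded region and a bounded time, so it survives weak perturbations.

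When the rates follow a power law, the criterion also excludes a range of mixing times.

\begin{corollary}[A gap in the possible mixing times]\label{cor:gap}
Let $p>0$, and let $(\LL_N)_N$ be a quasi-local family that contains $s$-resets at a rate $\theta_s\geq s^{-p}$ for every large $s$. Put $\tau(R)=\sup_N\tau_{\LL_N}(R)$. There is $\zeta=\zeta(D,a,p)>0$ such that either $\tau(R)\geq R^\zeta$ for all large $R$, or the conclusion of Theorem~\ref{thm:main} holds and $\tau(R)=O(\log R)$.
\end{corollary}

The proof is in Appendix~\ref{app:consequences}.

\subsection{Generators without noise}

In Theorem~\ref{thm:main}, the generator that is assumed to mix already contains the noise. If erasures are applied in pulses, they can be added to an arbitrary locally rapidly mixing generator.

\begin{corollary}[Stabilization by sparse erasures]\label{cor:pulsed}
Let $(\LL_N)_N$ be quasi-local and locally rapidly mixing, and fix $J$. There is $c>0$ such that, for every sufficiently small $\eps>0$, there are a time $T\leq\polylog(1/\eps)$ and channels $\mathcal P_N$ with the following properties. The channel $\mathcal P_N$ erases a random set that contains any given site with probability at most $\eps^c$. For every Lindbladian $\GG$ with $\|\GG\|_a\leq J$ and $\|\GG-\LL_N\|_0\leq\eps$, the channel $e^{T\GG}\mathcal P_N$ has a unique fixed state and mixes in $\polylog(1/\eps)\log(eN)$ steps. On balls of radius $\eps^{-c}$, this state is within $\eps^c$ of the stationary state of $\LL_N$.
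\end{corollary}

The proof is in Appendix~\ref{app:consequences}. The pulses do not depend on the perturbation. They therefore keep the running time of a preparation protocol logarithmic in the presence of unknown local errors.

\begin{table}[t]
\centering
\caption{Summary of the results. All hold in every dimension and without translation invariance. ``LRM'' denotes local rapid mixing in diamond norm.}
\label{tab:summary}
\small
\begin{tabularx}{\textwidth}{@{}XXXl@{}}
\toprule
Mixing hypothesis & Noise & Conclusion & Reference\\
\midrule
LRM & Arbitrarily weak resets obeying \eqref{eq:rates} & Stability, constant decay rate & Theorem~\ref{thm:main}\\
One finite scale & Resets of one radius & Stability up to strength $(\theta/s)^P$ & Theorem~\ref{thm:criterion}\\
$\tau(R)<R^\zeta$ for one large $R$ & Power-law resets & Stability, constant decay rate & Corollary~\ref{cor:gap}\\
LRM & None in the generator & Stability with sparse periodic erasures & Corollary~\ref{cor:pulsed}\\
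\bottomrule
\end{tabularx}
\end{table}

\section{Conclusions and outlook}\label{sec:outlook}

A locally rapidly mixing generator can retain information only in correlations that no small ball detects. We have shown that rare resets destroy these correlations, whatever the structure of the generator or of its stationary state. Rapid mixing is therefore stable on a dense convex set of quasi-local generators. In particular, a counterexample to the conjecture of \cite{MRSCT} that mixes uniformly in diamond norm to unique stationary states cannot contain resets that satisfy \eqref{eq:criterion}, and sparse periodic erasures would remove its slowdown.

We leave the following questions open.
\begin{itemize}
\item \textbf{Single-site noise.} Does weak on-site depolarizing noise suffice in every dimension? It erases a ball of radius $s$ in unit time with probability $e^{-\Theta(s^D)}$, which is too small for \eqref{eq:criterion}.
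\item \textbf{Adding noise continuously.} Does adding weak time-independent resets preserve local rapid mixing? A positive answer would remove the pulses from Corollary~\ref{cor:pulsed}.
\item \textbf{Trace norm.} Can the diamond norm in Definition~\ref{def:local} be replaced by the trace norm for quantum dynamics? We use it to decouple a ball from an exterior with which it may be highly entangled.
\end{itemize}

\appendix

\section{Locality and entropy estimates}\label{app:tools}

In Appendices~\ref{app:tools} and~\ref{app:criterion} we assume $J\geq1$, and $C,c>0$ denote constants that depend only on $D,a,d,J$. We use the following standard facts, for which we refer to \cite{Watrous}. The diamond norm of a Hermiticity-preserving map is attained on a state. The fidelity $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$ does not decrease under partial traces and satisfies
\begin{align}\label{eq:fvdg}
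1-F\leq\tfrac12\|\rho-\rho'\|_1\leq\sqrt{2(1-F)} .
\end{align}
By Uhlmann's theorem, the fidelity of the marginals on $O$ of two unit vectors $\psi_0,\psi_1$ on $EO$ equals $\|\Tr_O|\psi_0\rangle\langle\psi_1|\,\|_1$. We also use Duhamel's formula repeatedly. It shows that replacing a time-dependent Lindbladian by another changes the evolution, in diamond norm, by at most the time integral of the diamond norm of their difference.

Put $\delta_x=\id-\EE_x$, so that $\|\delta_x\|_\diamond\leq2$. A \emph{discrepancy at $x$} is a Hermitian operator $X$, on the lattice and any finite-dimensional ancillas, with $\Tr_xX=0$. Such an operator satisfies $X=\delta_xX$. For an ordered set $A=\{y_1,\ldots,y_n\}$ we have
\begin{align}\label{eq:telescope}
\id=\EE_A+\sum_{j=1}^n\delta_{y_j}\EE_{\{y_1,\ldots,y_{j-1}\}},\qquad \|\EE_AX\|_1=\|\Tr_AX\|_1 .
\end{align}
Thus every Hermitian $X$ is the sum of $\EE_AX$ and one discrepancy of norm at most $2\|X\|_1$ at each site of $A$. A Lindbladian $\MM_i$ supported on $X_i$ satisfies $\EE_{X_i}\MM_i=0$. Hence \eqref{eq:telescope} gives, for every linear map $\Theta$,
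\begin{align}\label{eq:term}
\|\Theta\MM_i\|_\diamond\leq\|\MM_i\|_\diamond\sum_{x\in X_i}\|\Theta\delta_x\|_\diamond .
\end{align}

We need estimates that hold whatever happens outside a region. Let $\MM(t)=\sum_i\MM_i(t)$ be a piecewise constant Lindbladian with $\|\MM(t)\|_a\leq J$.

\begin{definition}[Following a generator]\label{def:follow}
An evolution of the lattice and finite-dimensional ancillas \emph{follows $\MM$ on} $U\subseteq\Lambda$ if it is generated by
\begin{align*}
\sum_{i:\,X_i\cap U\neq\varnothing}\MM_i(t)+\mathcal J(t)
\end{align*}
and interrupted by finitely many instantaneous channels. The piecewise constant Lindbladian $\mathcal J(t)$ and these channels act trivially on $U$ and are otherwise arbitrary. The channels may append ancillas.
\end{definition}

An evolution that follows $\MM$ on $U$ also follows it on every subset of $U$. The next lemma is a Lieb--Robinson bound \cite{Poulin} in the form we need.

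\begin{lemma}[Light cone]\label{lem:LR}
Let $t,r\geq1$. If $\Phi$ follows $\MM$ on $b_y(r)$ for a time at most $t$, then for every $S\supseteq b_y(r)$,
\begin{align}\label{eq:LR}
\|\Tr_S\Phi\,\delta_y\|_\diamond\leq\varphi_t(r):=C[t\log(2r)]^{a+1}r^{D-a}.
\end{align}
\end{lemma}

\begin{proof}
It suffices to take $S=b_y(r)$. Let $k=\lceil C_1t\log(2r)\rceil$ for a large constant $C_1$, and let $\lambda=r/k$. Delete all terms that meet $S$ and have diameter larger than $\lambda$. This changes the left-hand side by at most $2t|S|J\lambda^{-a}$, which is of the form \eqref{eq:LR}.

Let $t'\leq t$ be the duration of the resulting evolution, let $\Phi_u$ be its part after time $u$, and put $f_x(u)=\|\Tr_S\Phi_u\delta_x\|_\diamond\leq2$. Fix $x\in S$. If the terms containing $x$ are removed, the evolution commutes with $\delta_x$, and $\Tr_S\delta_x=0$. Therefore
\begin{align*}
f_x(u)\overset{(1)}{\leq}2\int_u^{t'}\sum_{i:\,x\in X_i}\|\Tr_S\Phi_v\MM_i(v)\|_\diamond\,dv
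\overset{(2)}{\leq}2^{D+1}J\int_u^{t'}\max_{|x'-x|\leq\lambda}f_{x'}(v)\,dv ,
\end{align*}
where $(1)$ is Duhamel's formula, and $(2)$ uses \eqref{eq:term} and $|X_i|\leq2^D(1+\diam X_i)^D$. Starting from $y$, this inequality can be applied $k$ times at sites of $S$. We obtain $f_y(0)\leq2(2^{D+1}Jt)^k/k!$, which is at most $2e^{-k}\leq2r^{-a}$ when $C_1$ is large.
\end{proof}

Set $\varphi_t(r)=\infty$ for $r<1$. For $0<u\leq1$, define the symmetric matrix
\begin{align}\label{eq:kernel}
M^u_{xy}:=2\min\{u,\varphi_t(|x-y|-1)\},\qquad x,y\in\Lambda .
\end{align}

\begin{lemma}[Spreading of a discrepancy]\label{lem:spread}
The row sums of $M^u$ are at most $Ct^a\sqrt u$. Let $t,r\geq1$, let $\Phi$ follow $\MM$ on $b_x(r)$ for a time at most $t$, and let $X$ be a discrepancy at $x$ with $\|\Phi X\|_1\leq u\|X\|_1$. Then
\begin{align*}
\Phi X=\sum_{y\in b_x(r)}Y_y+\EE_{b_x(r)}\Phi X ,
\end{align*}
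where $Y_y$ is a discrepancy at $y$ with $\|Y_y\|_1\leq M^u_{xy}\|X\|_1$. The last term has trace norm at most $\varphi_t(r)\|X\|_1$.
\end{lemma}

\begin{proof}
At most $Cj^{D-1}$ sites lie at distance $j\geq1$ from $x$. The bound on the row sums follows from $\min\{u,\varphi_t\}\leq\sqrt{u\varphi_t}$ and $(a-D)/2>D$. For the decomposition, order $b_x(r)$ by distance from $x$ and apply \eqref{eq:telescope} to $\Phi X$. Each $Y_y$ has norm at most $2\|\Phi X\|_1$. The sites that precede $y$ include $b_x(|x-y|-1)$, so Lemma~\ref{lem:LR} gives the other bound in \eqref{eq:kernel}. The same lemma bounds the last term.
\end{proof}

For a ball $B=b_z(r)$ and a width $w\geq1$, define
\begin{align}\label{eq:shell}
B^+:=b_z(r+2w),\qquad S(B):=b_z(r+4w)\setminus B .
\end{align}
We call $S(B)$ the shell of $B$. \emph{Cutting around $B$} means deleting the terms that meet both $B^+$ and its complement.

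\begin{lemma}[Cutting inside a discarded shell]\label{lem:cut}
Suppose that all terms of $\MM$ that meet $B\cup S(B)$ have diameter at most $w$. Let $t\geq1$, let $\Phi$ follow $\MM$ on $S=S(B)$ for a time at most $t$, and let $\Phi^{\mathrm{cut}}$ be obtained by cutting around $B$. Then
\begin{align*}
\|\Tr_S(\Phi-\Phi^{\mathrm{cut}})\|_\diamond\leq tJ|S|\varphi_t(w).
\end{align*}
\end{lemma}

\begin{proof}
Every site $x$ of a deleted term satisfies $r+w<|x-z|\leq r+3w$, and hence $b_x(w)\subseteq S$. By Duhamel's formula, the left-hand side is at most the time integral of $\sum_i\|\Tr_S\Phi_v\MM_i(v)\|_\diamond$. Here the sum runs over the deleted terms, and $\Phi_v$ is the part of $\Phi$ after time $v$. By \eqref{eq:term} and Lemma~\ref{lem:LR}, this sum is at most $\varphi_t(w)\sum_i|X_i|\,\|\MM_i(v)\|_\diamond\leq J|S|\varphi_t(w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
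It suffices to consider large $R$. Let $B$ have radius at most $R$, and take $w=R^2$ and $A=B^+$. Since $(e^{t\LL_A}-\pi_A\Tr)^n=e^{nt\LL_A}-\pi_A\Tr$, there is a time $T=O([\log R]^{q+1})$ with $\|e^{T\LL_A}-\pi_A\Tr\|_\diamond\leq R^{-2}$. Delete from $\LL$ and from $\LL_A$ the terms of diameter larger than $w$ that meet $B\cup S(B)$, and then cut around $B$. By Duhamel's formula and Lemma~\ref{lem:cut},
\begin{align*}
\|\Tr_{\Lambda\setminus B}(e^{T\LL}-e^{T\LL_A})\|_\diamond\leq CTw^D\bigl(w^{-a}+\varphi_T(w)\bigr)\leq R^{-2},
\end{align*}
where we used $a-2D>1$. Thus $\Tr_{\Lambda\setminus B}e^{T\LL}$ is within $2R^{-2}$ of the channel that prepares the marginal of $\pi_A$ on $B$. Applying this bound to $\sigma$ shows that this marginal is within $2R^{-2}$ of $\sigma_B$. Hence $\tau_\LL(R)\leq T$.
\end{proof}

The last tool is the Wasserstein continuity of the von Neumann entropy $H$. The argument is that of \cite{DT}. We include it because we need an ancilla of arbitrary dimension.

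\begin{lemma}[Entropy continuity]\label{lem:entropy}
Let $\rho,\omega$ be states of $n$ sites of dimension at most $d$ and a finite-dimensional ancilla. Suppose that $\rho-\omega=\sum_xY_x$, where $Y_x$ is a discrepancy at site $x$ and $\sum_x\|Y_x\|_1\leq W$. Then, for $0<p\leq1/2$,
\begin{align*}
H(\rho)-H(\omega)\leq2np+W\log(d^2/p).
\end{align*}
\end{lemma}

\begin{proof}
By mixing both states with a vanishing multiple of the maximally mixed state, we may assume that $\omega$ has full rank. Let $\tilde\omega=\prod_x\bigl((1-p)\id+p\EE_x\bigr)(\omega)$. Then
\begin{align*}
\tilde\omega\succeq(1-p)^n\omega,\qquad p\,\EE_x\tilde\omega\preceq\tilde\omega\preceq d^2\EE_x\tilde\omega .
\end{align*}
The last inequality holds because $\EE_x$ is a uniform average of at most $d^2$ unitary conjugations, one of which is the identity. Operator monotonicity of the logarithm gives $\|\log\tilde\omega-\log\EE_x\tilde\omega\|\leq\log(d^2/p)$. Since $\log\EE_x\tilde\omega$ acts trivially on $x$, we have $\Tr(Y_x\log\EE_x\tilde\omega)=0$. Therefore
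\begin{align*}
H(\rho)\overset{(1)}{\leq}-\Tr\rho\log\tilde\omega
\overset{(2)}{\leq}-\Tr\omega\log\tilde\omega+W\log\frac{d^2}{p}
\overset{(3)}{\leq}H(\omega)+2np+W\log\frac{d^2}{p},
\end{align*}
where $(1)$ is positivity of relative entropy, $(2)$ uses the two preceding observations, and $(3)$ uses $\tilde\omega\succeq(1-p)^n\omega$ and $-\log(1-p)\leq2p$.
\end{proof}

\section{The finite-size criterion}\label{app:criterion}

This appendix proves Theorem~\ref{thm:criterion}. We first fix the scales and define good sites. We then bound one mutual information from below and from above, which gives a recursion for the number of bad sites. Finally, we turn the absence of bad sites into a contraction for the perturbed dynamics.

\subsection{Scales and good sites}

Define the constants
\begin{align*}
\kappa=\min\left\{\frac18,\frac{a-3D}{4(a-D+1)}\right\},\qquad K=\lceil D/\kappa\rceil+1,\qquad
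P=\max\left\{\frac{2D(D+9)}{\kappa},\,5(K+1)(a+2)\right\},
\end{align*}
and the scales
\begin{align}\label{eq:scales}
R=(s/\theta)^{(D+9)/\kappa},\qquad w=R^{1-4\kappa},\qquad \eta=R^{-D-3\kappa},\qquad \ell=\lceil(D+1)\log_2R\rceil .
\end{align}
Then $w^{D-a}\leq R^{-2D-4\kappa}$ and $(s/\theta)^P\geq R^{2D}$. We also set
\begin{align*}
r_k=10kR,\qquad n_0=0,\qquad n_{k+1}=2+\ell n_k,\qquad t_*=2Tn_K .
\end{align*}
We have $n_K\leq(\ell+2)^K\leq C[\log(s/\theta)]^K$. From now on $s_0$ is taken sufficiently large, and the second condition in \eqref{eq:criterion} gives
\begin{align}\label{eq:small}
[t_*\log(2R)]^{a+2}\leq Cs^{1/5}\leq s^{1/4}.
\end{align}
We use $\varphi=\varphi_{t_*}$, and $t=t_*$ in \eqref{eq:kernel}. Equations \eqref{eq:scales} and \eqref{eq:small} and Lemma~\ref{lem:spread} have the following consequences.
\begin{enumerate}
\item[(S1)] $4s\leq w$, $(\ell+6)w\leq R$, $r_K\leq R^{2D}$, and $R^{-2D}\leq\eta\leq s^{-3}$.
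\item[(S2)] $8t_*J|V|\bigl(w^{-a}+\varphi(w)\bigr)\leq\eta$ for every ball $V$ of radius at most $r_K$.
\item[(S3)] $\varphi(s)\leq1/(2s)$.
\item[(S4)] The row sums of $M^{1/s}$ and $M^{2/s}$ are at most $1/2$. Those of $M^1$ are at most $s$.
\end{enumerate}
For (S2), the left-hand side is at most $Cs^{1/4}R^{-D-4\kappa}$, and $s\leq R^\kappa$. For (S3), we use $a-D>2$.

A \emph{cycle} consists of a \emph{window} of duration $h$ with generator $\LL'$, followed by a \emph{mixing phase} of duration $T$ with generator $\LL$. Let $\MM(t)$ be this periodic generator with all terms of diameter larger than $w$ deleted. The resets are retained, by (S1). By (S2), each application of Lemma~\ref{lem:cut} below has error at most $\eta$.

\begin{lemma}[Effect of a mixing phase]\label{lem:forget}
Let $B=b_z(r)$ with $r+4w\leq r_K$, and let $\Phi$ follow $\MM$ on $B\cup S(B)$ for one mixing phase. Then:
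\begin{enumerate}
\item[a)] for every input state, the marginal of the output on $B$ is within $4\eta$ of $\sigma_B$;
\item[b)] for every operator $X$, we have $\|\Tr_{S(B)}\Phi X\|_1\leq\|\Tr_BX\|_1+4\eta\|X\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting around $B$ turns $\Phi$ into a product $\Theta_{\mathrm{in}}\otimes\Theta_{\mathrm{out}}$. Here $\Theta_{\mathrm{in}}$ is generated by the terms of $\MM$ inside $B^+$ and does not depend on $\Phi$. By (S2), the channel $e^{T\LL}$ is within $\eta$ of an evolution that follows $\MM$ on $B\cup S(B)$. Lemma~\ref{lem:cut} for that evolution, together with the first condition in \eqref{eq:criterion}, gives $\|\Tr_{B^+\setminus B}\Theta_{\mathrm{in}}-\sigma_B\Tr\|_\diamond\leq3\eta$. Lemma~\ref{lem:cut} for $\Phi$ then gives
\begin{align*}
\bigl\|\Tr_{S(B)}\Phi-(\sigma_B\Tr_{B^+})\otimes(\Tr_{S(B)\setminus B^+}\Theta_{\mathrm{out}})\bigr\|_\diamond\leq4\eta .
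\end{align*}
Both claims follow, since $B\subseteq B^+$.
\end{proof}

\begin{definition}[Good sites]\label{def:good}
For $1\leq k\leq K$, a site $x$ is \emph{$k$-good} if $\|\Phi\delta_x\|_\diamond\leq1/s$ for every evolution $\Phi$ that follows $\MM$ on $b_x(r_k)$ for $n_k$ cycles. Otherwise it is \emph{$k$-bad}. Every site is $0$-bad. Let $m_k$ be the largest number of $k$-bad sites in a ball of radius $R$.
\end{definition}

\begin{proposition}[Elimination of bad sites]\label{prop:recursion}
For $0\leq k<K$, we have $m_{k+1}\leq R^{-\kappa}(m_k+1)$. Consequently, every site is $K$-good.
\end{proposition}

We prove the proposition in the next three subsections. Throughout them, we fix $k<K$ and $z\in\Lambda$.

\subsection{A common reference evolution}

Different sites may be bad because of different initial states and different dynamics far away. To count them, we construct one evolution that detects all of them. Set
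\begin{align*}
U_0=b_z(r_k+5R),\qquad U=b_z(r_k+6R),\qquad A=U^+ .
\end{align*}
Let $\psi$ be a purification of $\sigma_A$ by an ancilla, with the sites outside $A$ in a fixed pure state. Partition a time interval of $1+\ell n_k$ cycles into short steps, each contained in a window or in a mixing phase. The \emph{reference evolution} $\Psi$ performs two operations in each step:
\begin{enumerate}
\item[(i)] it evolves for the duration of the step under the terms of $\MM$ contained in $U$;
\item[(ii)] it applies a Stinespring isometry for the evolution, over the same duration, under the remaining terms contained in $A$, and it keeps the new ancilla.
\end{enumerate}
The terms in (ii) do not meet $U_0$, so we choose the isometries to act trivially there. Regarding them as instantaneous channels, we see that $\Psi$ follows $\MM$ on $U_0$. For $y\in b_z(R)$, define
\begin{align}\label{eq:v}
v_y:=\|\Psi(\RR_y\psi)-\Psi(\psi)\|_1 .
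\end{align}

The next lemma uses the information--disturbance principle; see \cite{KSW}. A reset that leaves no trace in the output must leave coherence in the discarded environment. That environment is produced inside $U$, so its state is insensitive to what happens far away.

\begin{lemma}[Resets at bad sites are detectable]\label{lem:transfer}
The partition can be chosen so that $v_y\geq cs^{-2}$ for every $(k+1)$-bad site $y\in b_z(R)$.
\end{lemma}

\begin{proof}
Let $y\in b_z(R)$, and let $\Phi$ follow $\MM$ on $b_y(r_{k+1})$ for $n_{k+1}$ cycles. This ball contains $A\cup S(A)$. Write $\Phi=\Phi_2\Phi_1$, where $\Phi_1$ is the first cycle. Let $\rho$ be any state, possibly including a reference system, and put $\xi=\Phi_1(\rho)$. Lemma~\ref{lem:forget}a) gives $\|\xi_A-\sigma_A\|_1\leq4\eta$.

\emph{Splitting the evolution.} Define $\tilde\Phi_2$ by performing, in each step, first operation (i) and then the evolution $\Phi_2$ of that step with the terms contained in $U$ removed. All spaces are finite-dimensional. By the Lie--Trotter estimate, the error in a step of length $\Delta t$ is $O(\Delta t^2)$ if the step contains no instantaneous channel. It is $O(\Delta t)$ in each of the finitely many other steps. Hence $\|\tilde\Phi_2-\Phi_2\|_\diamond\leq\eta$ once the partition is sufficiently fine, depending on $\Phi$.

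\emph{Keeping the inner environment.} We modify both $\Psi$ acting on $\psi$ and $\tilde\Phi_2$ acting on $\xi$ in the same way. We add a qubit $Q$ in the state $(|0\rangle+|1\rangle)/\sqrt2$. At the start, controlled on $Q$, we apply a Stinespring isometry of the identity channel or of $\RR_y$, using the same ancilla for both. We also replace every operation (i) by a Stinespring isometry. Let $E$ be the collection of these new ancillas, and let $O$ denote all systems other than $Q$ and $E$. Call the two final states $\omega$ and $\tilde\omega$. The state $\omega$ is pure.

In the modified $\tilde\Phi_2$, we now regard the isometries on $UQE$ as the instantaneous channels. This evolution then follows $\MM$ on $S(U)$. After cutting around $U$, the system $AQE$ evolves on its own. Its dynamics is exactly that of the modified $\Psi$ with the ancillas of (ii) traced out. Lemma~\ref{lem:cut} and the bound on $\xi_A$ therefore give
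\begin{align}\label{eq:QE}
\|\omega_{QE}-\tilde\omega_{QE}\|_1\leq5\eta .
\end{align}

\emph{Comparing fidelities.} Write $\omega^{ij}=2\langle i|_Q\,\omega\,|j\rangle_Q$, and similarly for $\tilde\omega$. The states $\omega_O^{00}$ and $\omega_O^{11}$ are $\Psi(\psi)$ and $\Psi(\RR_y\psi)$. The states $\tilde\omega_O^{00}$ and $\tilde\omega_O^{11}$ are $\tilde\Phi_2(\xi)$ and $\tilde\Phi_2(\RR_y\xi)$. We have
\begin{align*}
F(\tilde\omega^{00}_O,\tilde\omega^{11}_O)
\overset{(1)}{\geq}\|\tilde\omega_E^{01}\|_1
\overset{(2)}{\geq}\|\omega_E^{01}\|_1-10\eta
\overset{(3)}{=}F(\omega_O^{00},\omega_O^{11})-10\eta
\overset{(4)}{\geq}1-\frac{v_y}2-10\eta .
\end{align*}
For $(1)$, purify $\tilde\omega$, apply Uhlmann's theorem with the purifying system attached to $O$, and trace that system out. Step $(2)$ uses \eqref{eq:QE}, step $(3)$ is Uhlmann's theorem for the pure state $\omega$, and $(4)$ uses \eqref{eq:fvdg}. A second application of \eqref{eq:fvdg} yields
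\begin{align}\label{eq:neutral}
\|\Phi_2(\RR_y\xi)-\Phi_2(\xi)\|_1\leq2\sqrt{v_y+20\eta}+2\eta .
\end{align}

\emph{Conclusion.} Apply \eqref{eq:neutral} to the two inputs $\rho$ and $\EE_y\rho$. Since $\RR_y=\RR_y\EE_{b_y(s)}$, Lemma~\ref{lem:LR} and (S3) give
\begin{align*}
\|\Phi\delta_y\rho\|_1\leq\|\RR_y\Phi_1\delta_y\rho\|_1+C\sqrt{v_y+\eta}\leq\frac1{2s}+C\sqrt{v_y+\eta}.
\end{align*}
As $\rho$ was arbitrary, the same bound holds for $\|\Phi\delta_y\|_\diamond$. For each $(k+1)$-bad site $y\in b_z(R)$, choose an evolution $\Phi$ with $\|\Phi\delta_y\|_\diamond>1/s$. Then choose one partition that is fine enough for these finitely many evolutions. The claim follows from $\eta\leq s^{-3}$.
\end{proof}

We fix this partition. None of the remaining bounds depends on it.

\subsection{A lower bound on the information about the resets}

Consider the first window of $\Psi$. For each $y\in b_z(R)$, we implement the term $\theta(\RR_y-\id)$ by applying $\RR_y$ at the points of a Poisson process $\Pi_y$ of rate $\theta$ on $[0,h]$. These processes are independent. The Dyson expansion gives $\Psi=\mathbb E\,\Psi^\Pi$, where $\Psi^\Pi$ is the evolution for a given realization $\Pi=(\Pi_y)_y$.

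Let $Z_y=1$ if $\Pi_y$ has exactly one point, and $Z_y=0$ otherwise. The bits $Z_y$ are independent, and $\Pr(Z_y=1)=\theta he^{-\theta h}\geq\theta h/3$. Define
\begin{align*}
\Omega_{ZO}=\mathbb E\bigl[\,|Z\rangle\langle Z|\otimes\Psi^\Pi(\psi)\bigr],\qquad I=I(Z:O)_\Omega ,
\end{align*}
where $O$ is the whole output of $\Psi$. Its marginal is $\Omega_O=\Psi(\psi)$.

\begin{lemma}[Each bad site contributes information]\label{lem:lower}
The number of $(k+1)$-bad sites in $b_z(R)$ is at most $C\theta^{-1}s^{D+7}I$.
\end{lemma}

\begin{proof}
Let $\Omega^{(y)}$ be the state of $O$ conditioned only on $Z_y=1$. It is obtained by removing $\theta(\RR_y-\id)$ from the first window and applying $\RR_y$ once, at a uniformly random time in that window. Delete from this window all terms that meet $b_y(2s)$. This changes each of $\Omega^{(y)}$ and $\Psi(\RR_y\psi)$ by at most $hJ|b_y(2s)|\leq Cs^{-3}$. After the deletion the two states coincide, because $\RR_y$ commutes with everything else in the window. By Lemma~\ref{lem:transfer}, we thus have $\|\Omega^{(y)}-\Omega_O\|_1\geq cs^{-2}$ at every $(k+1)$-bad site $y\in b_z(R)$. Finally,
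\begin{align*}
I\overset{(1)}{\geq}\sum_yI(Z_y:O)\overset{(2)}{\geq}\frac{\theta h}{6}\sum_y\|\Omega^{(y)}-\Omega_O\|_1^2 ,
\end{align*}
where $(1)$ uses independence of the bits and strong subadditivity. For $(2)$, write $I(Z_y:O)$ as the average relative entropy of the two conditional states with respect to $\Omega_O$, keep the term $Z_y=1$, and apply Pinsker's inequality. The claim follows from $h=s^{-D-3}$.
\end{proof}

\subsection{An upper bound on the information about the resets}

\begin{lemma}[Only bad sites retain information]\label{lem:upper}
We have $I\leq Cs(\log R)R^{-3\kappa}(m_k+1)$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_2\Psi_1\Psi_0$, where $\Psi_0$ is the first window and $\Psi_1$ is the first mixing phase. The last factor $\Psi_2$ consists of $\ell$ blocks of $n_k$ cycles each. Only $\Psi_0$ depends on $\Pi$. We fix a realization $\Pi$ and decompose $\Psi^\Pi(\psi)-\Psi(\psi)$ into discrepancies.

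\emph{The window.} The resets applied by $\Pi$ are supported in $B_0=b_z(R+2s)$, so $\Psi_0^\Pi$ follows $\MM$ on $S(B_0)$. Cutting around $B_0$ turns it into a product whose factor outside $B_0^+$ does not depend on $\Pi$. Since $B_0\cup S(B_0)\subseteq b_z(2R)$, Lemma~\ref{lem:cut} gives
\begin{align}\label{eq:window}
\|\Tr_{b_z(2R)}(\Psi_0^\Pi-\Psi_0)(\psi)\|_1\leq2\eta .
\end{align}

\emph{Moving the difference to a shell.} Let $X=\Psi_1(\Psi_0^\Pi-\Psi_0)(\psi)$, so that $\|X\|_1\leq2$. Let $\nu=\lfloor R/(4w)\rfloor$, and let $S_j$ be the shell of $b_z(2R+4jw)$ for $0\leq j<\nu$. These shells are disjoint and lie in $b_z(3R)$. Lemma~\ref{lem:forget}b) and \eqref{eq:window} give $\|\EE_{S_j}X\|_1\leq10\eta$ for every $j$. Fix $j$. By \eqref{eq:telescope}, $X$ is the sum of one discrepancy of norm at most $4$ at each site of $S_j$ and a remainder of norm at most $10\eta$.

\emph{Absorption at good sites.} Call these discrepancies active. At the start of each of the $\ell$ blocks, we treat the active discrepancy at a site $x$ as follows.
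\begin{itemize}
\item If $x$ is $k$-good, we evolve it through the block and apply Lemma~\ref{lem:spread} with $u=1/s$ and $r=w$. The resulting discrepancies are active in the next block. Those that land on the same site are added together.
\item If $x$ is $k$-bad, we evolve it to the final time and apply Lemma~\ref{lem:spread} with $u=1$ and $r=w$. By (S4), the total norm grows by a factor of at most $s$. The resulting discrepancies are no longer active.
\end{itemize}
All sites that occur lie in $b_z(4R)$, by (S1). For such a site $x$, both $b_x(r_k)$ and $b_x(w)$ lie in $U_0$, where $\Psi$ follows $\MM$. This justifies the use of Definition~\ref{def:good} and of Lemma~\ref{lem:spread}. For $k=0$, the blocks are empty and only the second case occurs.

After $i$ blocks, the norms of the active discrepancies are bounded entrywise by the vector $g_{i,j}=4(M^{1/s})^i\mathbf 1_{S_j}$. The symmetry of $M^{1/s}$, (S4) and the disjointness of the shells give
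\begin{align}\label{eq:mass}
\sum_xg_{i,j}(x)\leq4\cdot2^{-i}|S_j|,\qquad \sum_{j<\nu}g_{i,j}(x)\leq4\cdot2^{-i}.
\end{align}
By the first bound and (S2), the remainders produced by Lemma~\ref{lem:spread} have total norm at most $8|S_j|\varphi(w)\leq\eta$. Further evolution does not increase the norm of a remainder. The discrepancies at the final time have total norm at most
\begin{align*}
W_j=s\sum_{i<\ell}\ \sum_{\substack{x\in b_z(4R)\\ x\text{ is $k$-bad}}}g_{i,j}(x)+4\cdot2^{-\ell}|S_j| .
\end{align*}
The ball $b_z(4R)$ is covered by $C$ balls of radius $R$, so it contains at most $Cm_k$ sites that are $k$-bad. Averaging over $j$ with the second bound in \eqref{eq:mass}, we find a shell with
\begin{align*}
W_j\leq\frac{Csm_k}{\nu}+\frac CR\leq W:=Cs\,R^{-4\kappa}(m_k+1).
\end{align*}
Thus, for every $\Pi$, the operator $\Psi^\Pi(\psi)-\Psi(\psi)$ is a sum of discrepancies in $b_z(4R)$ of total norm at most $W$ and a remainder of norm at most $11\eta$.

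\emph{From discrepancies to information.} Tensoring with $|Z\rangle\langle Z|$ and averaging over $\Pi$ gives
\begin{align*}
\Omega_{ZO}-\Omega_Z\otimes\Omega_O=\sum_{x\in b_z(4R)}Y_x+Y',\qquad \sum_x\|Y_x\|_1\leq W,\qquad \|Y'\|_1\leq11\eta ,
\end{align*}
where $Y_x$ is a discrepancy at $x$. Regard the bits $Z_y$ as additional sites, and let $\EE_Z$ erase all of them. The left-hand side has vanishing partial trace over $Z$, so it is unchanged by $\id-\EE_Z$. The operator $(\id-\EE_Z)Y_x$ is a discrepancy at $x$ of norm at most $2\|Y_x\|_1$. By \eqref{eq:telescope}, $(\id-\EE_Z)Y'$ is a sum of discrepancies at the bits, of total norm at most $CR^D\eta=CR^{-3\kappa}$. We can therefore apply Lemma~\ref{lem:entropy} with $n\leq CR^D$ sites and $p=R^{-D-1}$, which gives
\begin{align*}
I=H(\Omega_Z\otimes\Omega_O)-H(\Omega_{ZO})\leq\frac CR+C(W+R^{-3\kappa})\log R .
\end{align*}
This proves the lemma.
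\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
The center $z$ was arbitrary, so Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\begin{align*}
m_{k+1}\leq C\theta^{-1}s^{D+8}(\log R)R^{-3\kappa}(m_k+1)\leq R^{-\kappa}(m_k+1).
\end{align*}
The last step uses $C\log R\leq s$, which follows from \eqref{eq:small}, and $R^\kappa=(s/\theta)^{D+9}$. Starting from $m_0\leq(3R)^D$, we obtain
\begin{align*}
m_K\leq R^{-K\kappa}(3R)^D+2R^{-\kappa}\leq(3^D+2)R^{-\kappa}<1 .
\end{align*}
Since $m_K$ is an integer, it vanishes.
\end{proof}

\subsection{Contraction of the perturbed dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix a site $x$. In the evolution $\Gamma^{n_K}$, replace the terms that meet $b_x(r_K)$ by the corresponding terms of $\MM$. The result follows $\MM$ on $b_x(r_K)$ for $n_K$ cycles. By Duhamel's formula, it differs from $\Gamma^{n_K}$ in diamond norm by at most
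\begin{align}\label{eq:replace}
t_*|b_x(r_K)|\bigl((\theta/s)^P+Jw^{-a}\bigr)\leq Ct_*R^{-D}+\eta\leq\frac1{2s}.
\end{align}
Since $x$ is $K$-good and $\|\delta_x\|_\diamond\leq2$, it follows that $\|\Gamma^{n_K}\delta_x\|_\diamond\leq2/s$.

The channel $\Gamma^{n_K}$ follows its own generator on all of $\Lambda$, and that generator satisfies $\|\cdot\|_a\leq J$. We apply Lemma~\ref{lem:spread} with $u=2/s$ and with $r$ so large that $b_x(r)=\Lambda$. There is no remainder, because $\Tr_\Lambda\Gamma^{n_K}X=\Tr_\Lambda X=0$ for every discrepancy $X$. Suppose that an operator is a sum of one discrepancy of norm at most $\beta$ at each site. By (S4) and the symmetry of $M^{2/s}$, its image under $\Gamma^{n_K}$ has the same form with $\beta/2$ in place of $\beta$.

Let $\sigma_\Gamma$ be any fixed state of $\Gamma$, and let $\rho$ be a state of the lattice and a reference system. Write $n=jn_K+n'$ with $0\leq n'<n_K$. The operator $(\Gamma^{n'}-\sigma_\Gamma\Tr)(\rho)$ has norm at most $2$ and vanishing partial trace over $\Lambda$. By \eqref{eq:telescope}, it has the above form with $\beta=4$. Hence $(\Gamma^n-\sigma_\Gamma\Tr)(\rho)$ has this form with $\beta=4\cdot2^{-j}$. Tracing out $\Lambda\setminus B$ annihilates the discrepancies outside $B$, so
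\begin{align*}
\|\Tr_{\Lambda\setminus B}(\Gamma^n-\sigma_\Gamma\Tr)\|_\diamond\leq4|B|2^{-j}\leq8|B|2^{-n/n_K}.
\end{align*}
This implies \eqref{eq:criterion-conclusion}, since $n_K/\log2\leq[\log(s/\theta)]^P$. The case $B=\Lambda$ shows that $\sigma_\Gamma$ is unique.

Finally, let $B=b_x(s)$. The state $\sigma_\Gamma$ is an output of $e^{T\GG}$. By \eqref{eq:replace}, this channel is within $1/(2s)$ of an evolution that follows $\MM$ on $B\cup S(B)$ for one mixing phase. Lemma~\ref{lem:forget}a) shows that the marginal of $\sigma_\Gamma$ on $B$ is within $1/(2s)+4\eta\leq1/s$ of $\sigma_B$.
\end{proof}

\section{Consequences of the criterion}\label{app:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $J$ so that $\|\LL_N\|_a\leq J$ for all $N$. Let $T_j=\sup_N\tau_{\LL_N}((s_j/\theta_j)^P)$. By \eqref{eq:rates} and local rapid mixing, both $\log(s_j/\theta_j)$ and $T_j$ are at most $s_j^{o(1)}$. Thus, for a large $j$ that does not depend on $N$, the values $s=s_j$, $\theta=\theta_j$ and $T=T_j$ satisfy $s\geq s_0$ and \eqref{eq:criterion}. Set
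\begin{align*}
\eps_*=(\theta/s)^P,\qquad \gamma=\frac1{2T[\log(s/\theta)]^P}.
\end{align*}
Apply Theorem~\ref{thm:criterion} with $\LL=\LL'=\LL_N$ and $\GG'=\GG$, so that $\Gamma=e^{(T+h)\GG}$. The generator $\GG$ has a stationary state, and every such state is fixed by $\Gamma$. It is therefore unique and equals $\sigma_\Gamma$. The left-hand side of \eqref{eq:main} is nonincreasing in $t$. Taking $n=\lfloor t/(T+h)\rfloor\geq t/(2T)-1$ in \eqref{eq:criterion-conclusion} proves \eqref{eq:main}. The last claim follows from $\|\LL_N+\eps\KK_N\|_a\leq\|\LL_N\|_a+\eps\|\KK_N\|_a$ and $\|(\LL_N+\eps\KK_N)-\LL_N\|_0\leq\eps\|\KK_N\|_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Adding Lindbladian terms to a noisy family leaves it noisy. So does multiplication by a positive constant, after splitting any reset term whose rate exceeds one. This proves convexity. Define
\begin{align*}
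\NN=\sum_{s\geq1}e^{-(\log s)^2}\sum_{y\in\Lambda}(\EE_{b_y(s)}-\id).
\end{align*}
This family is noisy, and $\|\NN\|_a\leq2\sum_se^{-(\log s)^2}(4s+1)^{a+D}$ is bounded independently of $\Lambda$. Hence $\LL+\mu\NN$ is noisy for every quasi-local $\LL$ and every $\mu>0$, which proves density.

For $\lambda\in(0,\infty)^m$, the family $\sum_j\lambda_j\LL^{(j)}$ is noisy. If it is locally rapidly mixing, Theorem~\ref{thm:main} applies. Nearby values of $\lambda$ give generators with bounded $\|\cdot\|_a$ that are close in $\|\cdot\|_0$. By \eqref{eq:main}, their local mixing times are $O(\log(eR))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\zeta=1/(2P^2(p+1))$, and suppose that $\tau(R)<R^\zeta$ for arbitrarily large $R$. For such an $R$, set $s=\lfloor R^{1/(P(p+1))}\rfloor$ and $T=\tau(R)$. Then $(s/\theta_s)^P\leq R$, $T^P\leq\sqrt{2s}$ and $\log(s/\theta_s)\leq(p+1)\log s$. Hence \eqref{eq:criterion} holds when $R$ is large, and the proof of Theorem~\ref{thm:main} applies unchanged. Taking $\GG=\LL_N$ in \eqref{eq:main} gives $\tau(R)=O(\log R)$.
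\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pulsed}]
Set $c=1/(2P(a+D+1))$, $s=\lfloor\eps^{-2c}\rfloor$, $\theta=s^{-a-D}$ and $T=\sup_N\tau_{\LL_N}(1/\eps)$. Then $(s/\theta)^P\leq1/\eps$ and $T\leq\polylog(1/\eps)$. For small $\eps$, condition \eqref{eq:criterion} holds and $s\geq\eps^{-c}$. Take
\begin{align*}
\LL=\LL_N,\qquad \LL'=\GG'=\theta\sum_{y\in\Lambda}(\EE_{b_y(s)}-\id),\qquad \mathcal P_N=e^{h\LL'} .
\end{align*}
We have $\|\LL'\|_a\leq2\theta(4s+1)^{a+D}\leq2\cdot5^{a+D}$, so Theorem~\ref{thm:criterion} applies after enlarging $J$. Erasures commute and are idempotent. Therefore $\mathcal P_N$ erases each ball $b_y(s)$ independently with probability $1-e^{-\theta h}$, and a given site is erased with probability at most $\theta h(2s+1)^D\leq1/s\leq\eps^c$. The remaining claims follow from \eqref{eq:criterion-conclusion} with $B=\Lambda$ and from the last statement of Theorem~\ref{thm:criterion}.
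\end{proof}

\end{document}
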